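# Scale-independent WENO schemes of arbitrarily high order without Gibbs phenomenon at contact discontinuities

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $r\ge3$ we construct local, scale-independent WENO weights, containing no mesh-dependent parameter, for which both high-order convergence and the absence of the Gibbs phenomenon can be proved. For every smooth solution of a symmetrizable system in up to three dimensions, whatever its critical points or flat regions, the semi-discrete scheme converges with order $2r-1$ in $H^{-1}$ and with order greater than $2r-2$ in $L^2$. For linear advection, overshoots and spurious oscillations vanish at an algebraic rate, uniformly over data of bounded variation. For piecewise smooth data the high order persists away from the jumps and, if $r\ge4$, the total variation converges to the exact one. In contrast, the optimal WENO (OWENO) and Yamaleev–Carpenter schemes produce overshoots of fixed size on arbitrarily fine meshes, for every admissible choice of their exponents.

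## 1. Introduction

### 1.1. Scope

Weighted essentially non-oscillatory (WENO) schemes [11, 13] for conservation laws
$$
u_t+\sum_{i=1}^{\mathcal D}f_i(u)_{x_i}=0 \tag{1.1}
$$
are expected to converge at high order where the solution is smooth and to be free of the Gibbs phenomenon where it jumps. These demands conflict already for linear advection. Linear schemes of order greater than one do not preserve monotonicity [7], and total variation diminishing (TVD) schemes lose accuracy at extrema [15]. The program of Harten, Engquist, Osher and Chakravarthy [8] was to meet both demands by a local rule that does not refer to the mesh size.

Baeza, Bürger, Mulet and Zorío [2] designed scale-independent weights, called OWENO, with optimal accuracy at critical points of any order. They asked which of their exponents avoid spurious oscillations. Their theorems concern one reconstruction from exact data, and the data are no longer exact once the solution has evolved. In flat regions the weights then react to the numerical error. A jump, in turn, is smeared over many cells, so that no stencil contains it.

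The purpose of this paper is to prove both properties for the evolved solution. For each $r\ge3$ we give explicit weights on the usual stencil of $2r+1$ cells, and we prove the following.

1. **Order.** The scheme converges at order greater than $2r-2$ for *every* smooth solution of a symmetrizable system (Theorem 3.1).
2. **No Gibbs phenomenon.** For linear advection of *any* datum of bounded variation, overshoots and new oscillations are at most $C\,\mathrm{TV}(u_0)(h/t)^{\gamma'}$ for some $\gamma'>0$ (Theorem 4.3).
3. **Both at once.** For piecewise smooth data the order is $2r-2$ away from the jumps. If $r\geq4$, the total variation exceeds the exact one by at most a positive power of $h$ (Theorem 4.4).

The second property fails for OWENO whatever the exponents (Theorem 2.1).

All results concern the semi-discrete scheme. The non-oscillation results cover linear advection, and hence pure contact discontinuities of the Euler equations. They do not cover shocks.

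### 1.2. Related work

Jiang and Shu [11] prove convergence for smooth solutions through Strang's theorem [18]. This needs a smooth numerical flux, and therefore a fixed dimensional parameter $\varepsilon>0$ in the weights. Accuracy at critical points is studied in [1, 2, 21], and the schemes of [21] are also energy stable. Spurious oscillations of WENO-Z-type schemes in long advection runs are observed numerically in [10].

The known controls of oscillations at high order take other routes. The TVB schemes of Shu [17] use a mesh-dependent threshold. The non-oscillatory scheme of Harten and Osher [9] has order two. Sanders [16] and Zhang and Shu [22] evolve piecewise polynomials of diminishing variation, with formal order up to six.

The sign property of ENO [6] leads to entropy stability; see [5] for a survey. Recently, Li and Wu [12] settled the related ENO–TV conjecture. Wei and Shu [19] obtained optimal error estimates for damped discontinuous Galerkin methods, and strong convergence under an $L^\infty$ assumption. Convergence of this kind does not exclude overshoots. We know of no earlier proof of properties 1–3 for a local scheme of arbitrary order without mesh-dependent parameters.

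The device behind our weights is not new. Xue [20] proposed switching off a high-order diffusive flux where it points up the gradient, and Biswas and Dubey [3] use a similar switch for entropy stability. What we add is the observation that such a flux dissipates a high Sobolev norm and all convex entropies at once, and remains coercive, together with the consequences of this fact. The planar argument in Theorem 4.3 is borrowed from the theory of the lap number [14].

### 1.3. Outline of this paper

Section 2 shows that OWENO oscillates and defines the new weights. Section 3 treats smooth solutions, and Section 4 treats discontinuous ones. Conclusions are drawn in Section 5. Four technical lemmas are proved in Appendix A.

## 2. Design of WENO weights

### 2.1. Preliminaries

Throughout, $r\ge3$ and $m=r-1$. For sequences on $\mathbb Z$ we write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the $\ell^2$ product and norm. We set $(\delta u)_j=u_{j+1}-u_j$, with adjoint $(\delta^*u)_j=u_{j-1}-u_j$. Quantities at $x_{j+1/2}$ carry the index $j$. The symbol $\lesssim$ hides constants independent of $h$. We use the standard inequalities
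$$
\|\delta^kg\|\le\|g\|^{1-k/n}\|\delta^ng\|^{k/n}\quad(0\le k\le n),\qquad \|g\|_\infty^2\le2\|g\|\,\|\delta g\|. \tag{2.1}
$$

Let $L_nu$ be the linear reconstruction at $x_{j+1/2}$ from averages on the cells $j-n,\dots,j+n$. Let $R_nu$ be its mirror image, and put $C_n=(L_n+R_n)/2$. Then
$$
R_n-L_n=2b_n\,\delta(\delta^*\delta)^n,\qquad b_n=\frac{(n!)^2}{2(2n+1)!}.
$$
The operator $D_n=-\delta^*C_n$ is the skew-adjoint central difference of order $2n+2$. Thus $-\delta^*L_n=D_n+b_n(\delta^*\delta)^{n+1}$.

### 2.2. Motivation

The OWENO reconstruction of order $2r-1$ is $q=\sum_i\omega_ip_i$, where the $p_i$ are the $r$ substencil values and
$$
\omega_i\ \propto\ c_i\Bigl(1+\frac{d}{I_i^{s_1}+\varepsilon}\Bigr)^{s_2},\qquad 0\le d\le d_1^{s_1}.
$$
Here $c_i$ are the ideal weights and $I_i$ the Jiang–Shu indicators. The quantity $d_1$ is the square of the difference of order $2r-2$ on the stencil. The Yamaleev–Carpenter weights [21] have the same form. Nothing else about $d$ is used.

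**Theorem 2.1.** *Consider the upwind scheme $h\,du/dt=\delta^*q$ for $u_t+u_x=0$, with any $s_1\ge1$, $s_2>0$ and $\varepsilon\ge0$. Fix $t>0$. There is $c>0$, depending only on $r$, such that the following holds for all small $h$.*

*(a) Some datum with values in $[0,1]$ and variation at most $2$ gives $\max_ju_j(t)\ge1+c$.*

*(b) If $r\ge4$, some nondecreasing datum with values in $[0,1]$ gives $u_i(t)-u_j(t)\ge c$ for a pair $i<j$.*

*Proof.* Let $\Phi(x,\sigma)$ solve $\Phi_\sigma=-b_m(-\partial_x^2)^r\Phi$ with a smooth datum $\Phi_0$, chosen as follows.

- For (a), $\Phi_0=1-x^2-(-1)^rx^{2r}$ near $0$, $\Phi_0'\neq0$ for $x\ne0$, and $\Phi_0=1/|x|$ for large $|x|$. Then $\Phi_\sigma(0,0)>0$. Put $\nu=2$.
- For (b), $\Phi_0'=x^2+(-1)^rx^{2r}$ near $0$, $\Phi_0'>0$ for $x\ne0$, and $\Phi_0'=x^{-2}$ for large $|x|$. We map the range of $\Phi_0$ affinely into $[0,1]$. Then $\Phi_x(0,0)=0>\Phi_{x\sigma}(0,0)$. Put $\nu=3$.

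In both cases $\nu\le r-1$. The kernel of the equation is a Schwartz function. Hence, for $k\ge1$, $(1+x^2)\partial_x^k\Phi$ is bounded and Lipschitz in $\sigma\in[0,1]$, uniformly in $x$. For a small $\sigma_0\in(0,1]$ we therefore have
$$
\sum_{k=1}^\nu|\partial_x^k\Phi|\gtrsim(1+x^2)^{-1}\qquad(0\le\sigma\le\sigma_0).
$$
Moreover, $\Phi(0,\sigma_0)>1$ in case (a), and $\Phi_x(0,\sigma_0)<0$ in case (b).

Use the time variable $\tau=t/h$, and define $W$ by requiring the final time to be $\tau=\sigma_0W^{2r}$. Put
$$
g_j(\tau)=\Phi(\xi_j,\tau W^{-2r}),\qquad \xi_j=(j-\tau)/W,\qquad |e|_*=\sup_j(1+\xi_j^2)|e_j|.
$$
Take $u(0)=g(0)$, and write $e=u-g$ and $q=L_mu+M$. By Taylor's formula, the residual $\rho=g'-\delta^*L_mg$ satisfies $|\delta^k\rho|_*\lesssim W^{-2r-1-k}$. Duhamel's formula and Lemma A.1 give
$$
|\delta^ke|_*\lesssim W^{-k}\bigl(W^{-1}+W^{2r-1}\sup_\tau|M|_*\bigr),\qquad0\le k\le2r-2, \tag{2.2}
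$$
because $\int_0^{W^{2r}}(1+\tau)^{-(k+1)/2r}d\tau\lesssim W^{2r-1-k}$.

Suppose that $|\delta^ke|_*\le W^{-k-1/2}$ for these $k$, up to some time. Then $|\delta^ku|_*\lesssim W^{-k}$ for $1\le k\le 2r-2$. Each $I_i$ is a positive definite quadratic form in the first differences on its substencil. Since $\nu\le r-1$, it follows that $I_i\gtrsim W^{-2\nu}(1+\xi_j^2)^{-2}$. In particular the weights are well defined, and
$$
|\omega_i-c_i|\lesssim d_1/\min_k I_k\lesssim W^{-2(r-1)}.
$$
Differences of the $p_i$ are combinations of $r$-th differences of $u$, so $|M|_*\lesssim W^{2-3r}$. Now (2.2) yields $|\delta^ke|_*\lesssim W^{-k-1}$, which improves the assumption for large $W$. By continuity, $\|e\|_\infty\lesssim W^{-1}$ up to the final time, and both claims follow. ∎

The data in Theorem 2.1 are fronts of width $h^{1-1/(2r)}$, which is the width to which the underlying linear scheme smears a jump. The weights regard such a front as smooth and leave its oscillations alone. A remedy must therefore act on well-resolved data.

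### 2.3. Novel weights

Let $\operatorname{minmod}(v,y)$ be the argument of smaller modulus if $vy>0$, and zero otherwise. For a fixed number $\kappa>0$ define
$$
Y=\delta(\delta^*\delta)^{r-1},\qquad N=\kappa\operatorname{minmod}(\delta u,Yu),\qquad q^-=L_ru-N,\qquad q^+=R_ru+N. \tag{2.3}
$$
These are Lipschitz functions of the data. For cell averages of any $f\in C^{2r-1}$, the error of $q^\pm$ is at most $Ch^{2r-1}\|f^{(2r-1)}\|_\infty$.

The value $q^-$ is a WENO reconstruction. Write $L_ru=\sum_{i=0}^rc_ip_i$, with the usual substencil values $p_i$ of degree $r$ and ideal weights $c_i>0$. Each $p_{i+1}-p_i$ is a nonzero multiple of $(\delta^{r+1}u)_{j-r+i}$. Hence $Yu=\sum_i\beta_ip_i$ for constants with $\sum_i\beta_i=0$. Since $N=\kappa\chi\,Yu$ with $\chi\in[0,1]$,
$$
q^-=\sum_{i=0}^r\omega_ip_i,\qquad\omega_i=c_i-\kappa\chi\beta_i .
$$
The weights sum to one. They are invariant under nonconstant affine changes of the data, and they are nonnegative if $\kappa\max_i|\beta_i|/c_i\le1$. For $r=3$ one finds $Yu=12(p_3-p_1)$, so with $\kappa=1/105$,
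$$
(\omega_0,\omega_1,\omega_2,\omega_3)=\tfrac1{35}\,(1,\;12+4\chi,\;18,\;4-4\chi).
$$
The proofs below hold for every fixed $\kappa>0$.

**Lemma 2.2.** *If $\delta u\in\ell^2$, then*
$$
(\delta u)_jN_j\ge0,\qquad (Yu)_jN_j\ge N_j^2/\kappa,\qquad\|\delta^ru\|^2\lesssim\langle\delta u,N\rangle. \tag{2.4}
$$

*Proof.* The first two inequalities are immediate. Put $v=\delta u$ and $y=Yu$. Distinguishing $|y_j|\le|v_j|$ from $|y_j|>|v_j|$ gives
$$
v_jy_j\le v_jN_j/\kappa+|y_j|\,(v_jN_j/\kappa)^{1/2}.
$$
Sum over $j$, and use $\langle v,y\rangle=\|\delta^ru\|^2$ and $\|y\|\le2^{r-1}\|\delta^ru\|$. ∎

The first inequality in (2.4) makes $N$ dissipate every convex entropy. The second makes it dissipate $\|\delta^mu\|^2$. The third shows that the switch does not destroy the smoothing effect.

### 2.4. Summary of the algorithm

We use the conservative finite difference form with Lax–Friedrichs splitting and a constant $\alpha>0$. The flux $f(u)$ is reconstructed by $C_r$, and the dissipative part is $\frac\alpha2(q^+-q^-)$.

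For a system, let $H(u)=B(u)^{\mathrm T}B(u)$ be a symmetrizer. This means that $B$ is smooth and invertible and that each $Hf_i'$ is symmetric. A superscript $(i)$, or a subscript on $\delta$, denotes the coordinate direction.

1. Compute $Y_iu=\delta_i\bigl(\sum_k\delta_k^*\delta_k\bigr)^{r-1}u$.
2. Compute $N_i=\kappa B^{-1}\operatorname{minmod}(B\delta_iu,BY_iu)$, with $B=B(u_j)$ and minmod taken componentwise.
3. Evolve the point values of the initial datum by
$$
h\frac{du}{dt}=\sum_{i=1}^{\mathcal D}\delta_i^*\Bigl(C_r^{(i)}f_i(u)-\alpha b_r\,\delta_i(\delta_i^*\delta_i)^ru-\alpha N_i\Bigr). \tag{2.5}
$$

For $u_t+au_x=0$ with $\alpha=a>0$, the numerical flux is simply $aq^-$.

## 3. Convergence for smooth solutions

In this section the domain is the unit torus, $1/h\in\mathbb N$, and $\langle\cdot,\cdot\rangle$ includes the factor $h^{\mathcal D}$. Put
$$
\partial_i=\delta_i/h,\qquad J=\Bigl(1+\sum_i\partial_i^*\partial_i\Bigr)^{1/2},\qquad\|g\|_s^2=\langle J^sg,J^sg\rangle .
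$$

**Theorem 3.1.** *Let $\mathcal D\le3$. Let $U$ be a smooth solution of a symmetrizable system (1.1) on $[0,t_*]$, with values in the open set where the $f_i$ and $B$ are smooth. For small $h$, the solution of (2.5) exists on $[0,t_*]$, and*
$$
\|u(t)-U(t)\|_s\lesssim h^{(2r-1)\left(1-\frac{s+1}{2r}\right)},\qquad-1\le s\le r-1.
$$
*In particular, the order is $2r-1$ in $H^{-1}$ and $2r-2+\frac1{2r}$ in $L^2$.*

*Proof.* Let $e=u-U$, and assume for the moment that $\|e\|_0\le h^{2r-2}$. Then $\|e\|_\infty\lesssim h^{5/2}$. With $A_i=f_i'(U)$,
$$
e_t+\frac1h\sum_i\Bigl(D_r^{(i)}(A_ie)+\alpha b_r(\delta_i^*\delta_i)^{r+1}e\Bigr)=-\alpha\sum_i\partial_i^*N_i+S.
$$
The term $S$ consists of a smooth truncation error $\mathcal O(h^{2r+1})$ and of difference quotients of the quadratic remainders of the $f_i$. These remainders have $L^2$ norm $\mathcal O(h^{2r+1/2})$. Hence $\|S\|_s\lesssim h^{2r-1/2-s}$ for $s=-1$ and $s=m$.

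Put $E_s=\langle H(U)J^se,J^se\rangle$, which is equivalent to $\|e\|_s^2$. The matrix $H(U)A_i$ is symmetric and $D_r^{(i)}$ is skew-adjoint. By Lemma A.2, the transport term therefore contributes $\mathcal O(E_s)$. The linear dissipation has the right sign up to $\mathcal O(E_s)$, since the commutator of $\delta_i^{r+1}$ with $H(U)$ has norm $\mathcal O(h)$. Thus
$$
\frac{dE_s}{dt}\le CE_s+C\|S\|_s^2-2\alpha\sum_i\langle\partial_iJ^sH(U)J^se,N_i\rangle. \tag{3.1}
$$

Take $s=m$. By Lemma A.2,
$$
\partial_iJ^mH(U)J^me=h^{1-2r}H(U)Y_ie+\mathcal O(\|e\|_{2m})\quad\text{in }L^2.
$$
Replacing $H(U)$ by $H(u)$ costs $\|e\|_\infty\|e\|_{2m+1}\lesssim\|e\|_{2m}$. Replacing $Y_ie$ by $Y_iu$ costs $\mathcal O(1)$. Moreover $\|e\|_{2m}\lesssim h^{-m}\|e\|_m$.

By the definition of $N_i$, we have $\langle H(u)Y_iu,N_i\rangle\gtrsim\|N_i\|_0^2$. Young's inequality now gives
$$
\frac{dE_m}{dt}+ch^{1-2r}\sum_i\|N_i\|_0^2\lesssim E_m+h^{2r-1}(1+h^{-2m}E_m)\lesssim E_m+h^{2r-1}.
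$$
Consequently $E_m\lesssim h^{2r-1}$ and $\int\|N_i\|_0^2\,dt\lesssim h^{4r-2}$.

Take $s=-1$. The last term in (3.1) is at most $CE_{-1}+C\sum_i\|N_i\|_0^2$, so $E_{-1}\lesssim h^{4r-2}$.

Interpolation gives the stated bounds. For $s=0$ they improve the assumption made at the start, which therefore holds on all of $[0,t_*]$. ∎

## 4. Absence of spurious oscillations

We now consider $u_t+au_x=0$ on $\mathbb R$ with $\alpha\ge|a|$, and a right-continuous datum $u_0$ of bounded variation. We work in grid units:
$$
\tau=\alpha t/h,\qquad\mu=a/\alpha,\qquad U(x)=u_0(hx).
$$
The scheme becomes
$$
u'=-\mathcal Lu-\delta^*N,\qquad\mathcal L=\mu D_r+b_r(\delta^*\delta)^{r+1},\qquad u_j(0)=U(j). \tag{4.1}
$$
The symbol of $\mathcal L$ is $i\mu\xi+\mathcal O(\xi^{2r+2})$. The right-hand side of (4.1) is globally Lipschitz on $u(0)+\ell^2$, so there is a unique global solution.

We denote the final time by $T$ and put
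$$
\ell=(1+T)^{1/(2r)} .
$$
In Sections 4.1 and 4.2 we normalize $\mathrm{TV}(U)=1$ and $U(-\infty)=0$, which scale independence allows. All constants there depend only on $r$ and $\kappa$.

### 4.1. Smoothing

Let $U_\ell$ be the convolution of $U$ with a smooth nonnegative mollifier of radius $\ell$. Put $g_j(\tau)=U_\ell(j-\mu\tau)$ and $\rho=g'+\mathcal Lg$. The $k$-th derivative of $U_\ell$ at $x$ is bounded by $C\ell^{-k}\,\mathrm{TV}(U;[x-\ell,x+\ell])$. Hence
$$
\|u(0)-g(0)\|\lesssim\ell^{1/2},\qquad\|\delta^kg\|\lesssim\ell^{1/2-k}\quad(k\ge1),\qquad\|\rho\|\lesssim\ell^{-2r-3/2}. \tag{4.2}
$$

**Proposition 4.1.** *For every $T\ge0$,*
$$
\|u(T)\|_\infty\lesssim1,\qquad\|\delta u(T)\|_\infty\lesssim\ell^{-1},\qquad\|\delta^ku(T)\|\lesssim\ell^{1/2-k}\quad(1\le k\le m), \tag{4.3}
$$
$$
\int_0^T\|\delta^ru\|^2d\tau\lesssim\ell,\qquad\int_0^T\|N\|\,d\tau\lesssim\ell^{3/2},\qquad\int_0^T\|N\|\,\|\delta^2u\|\,d\tau\lesssim\log(2+T). \tag{4.4}
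$$

*Proof.* Let $e=u-g$. By (2.4) and (4.2),
$$
(\|e\|^2)'\le-c\|\delta^ru\|^2+C\ell^{-1/2}\|N\|+C\ell^{-2r}(\|e\|^2+1),
$$
$$
(\|\delta^mu\|^2)'\le-2\langle Yu,N\rangle\le-2\|N\|^2/\kappa. \tag{4.5}
$$
Put
$$
\sigma=\frac{1+\tau}{1+T},\qquad\theta=1-\frac1{2r},\qquad w=\ell^{2m}\sigma^\theta,\qquad E=\|e\|^2+w\|\delta^mu\|^2 .
$$
Then $w(0)\le1$, so $E(0)\lesssim\ell$. Young's inequality gives
$$
C\ell^{-1/2}\|N\|\le w\|N\|^2/\kappa+C\ell^{1-2r}\sigma^{-\theta}.
$$
Also $w'\le\ell^{-2}\sigma^{-1/(2r)}$. By (2.1) and (4.2), for any $\epsilon>0$,
$$
w'\|\delta^mu\|^2\le\epsilon\|\delta^ru\|^2+C_\epsilon\,\ell^{-2r}\sigma^{-1/2}(\|e\|^2+\ell).
$$
Choosing $\epsilon$ small, we obtain
$$
E'+c\|\delta^ru\|^2\le C\ell^{-2r}\sigma^{-\theta}(E+\ell).
$$
Since $\int_0^T\ell^{-2r}\sigma^{-\theta}d\tau\le2r$, Gronwall's lemma yields
$$
\|e(T)\|^2+\ell^{2m}\|\delta^mu(T)\|^2+\int_0^T\|\delta^ru\|^2d\tau\lesssim\ell .
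$$
Now (4.3) follows from (2.1), (4.2) and $m\ge2$.

The estimates just proved hold at every time. Consider a dyadic interval $2^n\le1+\tau\le2^{n+1}$, and put $\ell_n=2^{n/(2r)}$. On it, (4.3) and (4.5) give $\int\|N\|^2\lesssim\ell_n^{1-2m}$. Hence $\int\|N\|\lesssim\ell_n^{3/2}$, while $\|\delta^2u\|\lesssim\ell_n^{-3/2}$. Summing over $n$ proves (4.4). ∎

### 4.2. Data of bounded variation

Let $P$ be the smoothing operator of Lemma A.3 at the scale $\lambda=\ell^{1/2}$. Define
$$
\tilde u(x,\tau)=(Pu(\tau))(x+\mu\tau),\qquad(x,\tau)\in\mathbb R\times[0,T].
$$
By (4.3) and Lemma A.3(i),
$$
|\tilde u|\lesssim1,\qquad|\tilde u_x(\cdot,T)|\lesssim\ell^{-1},\qquad|\tilde u(j-\mu T,T)-u_j(T)|\lesssim\ell^{-1/2}. \tag{4.6}
$$
The key step traces every value of $\tilde u$ back to the initial datum. Put $\gamma=1/(4r+12)$.

**Proposition 4.2.** *There is $C_0$ with the following property. Suppose that $\eta_0:=C_0\ell^{-\gamma}\le1$. Let $x_0\in\mathbb R$ and $z_*=\tilde u(x_0,T)-\eta_0$. Then a path in the set $\{\tilde u>z_*,\ |x-x_0|<\ell^{3/2}\}$ joins $(x_0,T)$ to a point $(y,0)$ with $U(y)>z_*$.*

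*Proof.* Let $\varphi(x)=\varphi_0((x-x_0)/\ell^{3/2})$, where $\varphi_0\ge0$ is smooth and vanishes at $0$. Outside $(-1,1)$, let $\varphi_0$ equal a constant larger than $2\sup|\tilde u|+1$.

Put $z=\tilde u-\varphi$, and let $\Omega$ be the component of $\{z>z_*\}$ that contains $(x_0,T)$. The set $\Omega$ is relatively open in the strip, hence path connected, and it lies in the set named in the statement. Define
$$
Z=\mathbf 1_\Omega\,(z-z_*),\qquad M(\tau)=\int Z^{r+2}\,dx,\qquad p=(r+2)Z^{r+1}.
$$
The function $Z$ is bounded and Lipschitz, and it vanishes on the relative boundary of $\Omega$. Therefore $p$ is $C^r$ in $x$, and its derivatives are given by the chain rule on $\Omega$.

We use the Gagliardo–Nirenberg inequality [4]
$$
\|z^{(i)}\|_{L^{2k/i}}\lesssim\|z\|_\infty^{1-i/k}\|z^{(k)}\|_{L^2}^{i/k},\qquad 1\le i\le k .
$$
Together with Hölder's inequality and Lemma A.3(i), it gives
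$$
\|\partial_x^kp\|_{L^2}\lesssim\|\partial_x^kz\|_{L^2}\lesssim\|\delta^ku\|+\ell^{\frac32(\frac12-k)},\qquad k=2,\,r. \tag{4.7}
$$

Write $p^\tau=p(\cdot-\mu\tau,\tau)$. By (4.1),
$$
M'=\int p^\tau\bigl(\mu(Pu)'-P\mathcal Lu\bigr)dx-\langle\delta P^*p^\tau,N\rangle .
$$
By Lemma A.3(iii) and (4.7), the integral is at most $C\lambda^{-2}(\|\delta^ru\|^2+\ell^{1-2r})$.

For the other term, note that $p_x=G\,(\tilde u_x-\varphi')$, where $G=(r+2)(r+1)Z^r$ is bounded and nonnegative. The samples of $\varphi'$ have $\ell^2$ norm $\mathcal O(\ell^{-3/4})$. Lemma A.3(ii) and (4.7) thus yield
$$
(\delta P^*p^\tau)_j=G(j-\mu\tau,\tau)\,(\delta u)_j+\varrho_j,\qquad\|\varrho\|\lesssim\lambda\|\delta^2u\|+\ell^{-3/4}.
$$
The first term on the right has the sign of $N_j$, by (2.4). It may therefore be dropped, and
$$
M'\lesssim\lambda^{-2}(\|\delta^ru\|^2+\ell^{1-2r})+\|N\|\,(\lambda\|\delta^2u\|+\ell^{-3/4}).
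$$
By (4.4), $M(T)-M(0)\lesssim1+\ell^{1/2}\log(2+T)+\ell^{3/4}\lesssim\ell^{3/4}$.

Suppose that $U(y)\le z_*$ whenever $(y,0)\in\Omega$. Then $Z(\cdot,0)\le|\tilde u(\cdot,0)-U|$, and Lemma A.3(iv) gives $M(0)\lesssim\lambda$. Hence $M(T)\lesssim\ell^{3/4}$.

On the other hand, $Z(x_0,T)=\eta_0$ and $|Z_x(\cdot,T)|\lesssim\ell^{-1}$. Therefore
$$
M(T)\gtrsim\eta_0^{r+3}\,\ell=C_0^{r+3}\ell^{3/4}.
$$
This is a contradiction if $C_0$ is large. ∎

We return to physical variables, with $x_j=jh$.

**Theorem 4.3.** *There is $C=C(r,\kappa)$ such that the following holds for every $u_0$ of bounded variation, every $h>0$ and every $t\ge0$. Put*
$$
\ell=(1+\alpha t/h)^{1/(2r)},\qquad\eta=C\,\mathrm{TV}(u_0)\,\ell^{-\gamma},\qquad d=h\,\ell^{3/2}.
$$

*(a) For every $j$,*
$$
\inf_{|x-x_j+at|\le d}u_0(x)-\eta\ \le\ u_j(t)\ \le\ \sup_{|x-x_j+at|\le d}u_0(x)+\eta .
$$

*(b) For all indices $j_0<\dots<j_n$,*
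$$
\sum_{i=1}^n\bigl(|u_{j_i}(t)-u_{j_{i-1}}(t)|-2\eta\bigr)_+\le\mathrm{TV}\bigl(u_0;[x_{j_0}-at-d,\;x_{j_n}-at+d]\bigr).
$$

*Proof.* If $\eta_0>1$, both claims follow from (4.3) by enlarging $C$. Otherwise choose $C$ so that $\eta\ge\eta_0+\sup_j|\tilde u(j-\mu T,T)-u_j(T)|$, which (4.6) allows. Then (a) is Proposition 4.2 applied to $u$ and to $-u$.

For (b), we may assume that the sum is positive. Among the subsequences of indices that maximize it, take a shortest one. Its increments alternate in sign, because neighboring increments of the same sign can be merged without decreasing the sum.

They also exceed $2\eta$ in modulus. Otherwise, consider a smallest one. If it is the first or last increment, delete its outer endpoint. If not, delete both of its endpoints. In neither case does the sum decrease.

Apply Proposition 4.2 to $u$ at each local maximum of this subsequence, and to $-u$ at each local minimum. We obtain paths from $(j_i-\mu T,T)$ to points $(y_i,0)$. Along the path of a maximum, $\tilde u>u_{j_i}-\eta$, and along the path of a minimum, $\tilde u<u_{j_i}+\eta$. The same inequalities hold for $U(y_i)$.

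Since the increments exceed $2\eta$, consecutive paths are disjoint. Disjoint paths that join the two edges of a strip have their endpoints in the same order. Hence $y_0<y_1<\cdots$. Finally,
$$
|U(y_i)-U(y_{i-1})|\ge|u_{j_i}-u_{j_{i-1}}|-2\eta ,
$$
and summing over $i$ proves (b). ∎

**Remark 4.1.** For fixed $t>0$, both $\eta$ and $d$ tend to zero as powers of $h$. Part (a) excludes overshoots. Part (b) excludes all other spurious oscillations: the scheme is TVD up to the tolerance $\eta$. For monotone data, the proof shows that no descent exceeds $2\eta$, since the points $y_i$ would inherit it. This should be compared with Theorem 2.1.

**Remark 4.2.** In the one-dimensional Euler equations of an ideal gas, the states with given velocity and pressure form a line on which the flux is affine. Since minmod is homogeneous and odd, (2.5) leaves this line invariant. As long as the density is positive, it then solves (4.1). The results of this section therefore apply to pure contact discontinuities.

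### 4.3. Piecewise smooth data

Suppose now that $u_0$ is constant near $\pm\infty$. Suppose also that it is smooth up to the endpoints on each component of $\mathbb R\setminus\Sigma$, where $\Sigma$ is finite and nonempty. Fix $t>0$. Constants may now depend on $u_0$ and $\alpha t$.

**Theorem 4.4.** *Let $\mathcal E_j=u_j(t)-u_0(x_j-at)$. Let $\mathcal F$ be the set of indices with*
$$
\operatorname{dist}(x_j-at,\Sigma)\ge2r\,h^{r/(r+1)}|\log h| .
$$
*For small $h$,*
$$
\text{(a)}\ \ \Bigl(h\sum_{j\in\mathcal F}\mathcal E_j^2\Bigr)^{1/2}\lesssim h^{2r-2},\qquad\qquad\text{(b)}\ \ h\sum_{j\in\mathbb Z}|\mathcal E_j|\lesssim h^{1-1/(2r)} .
$$
*If $r\ge4$, then with $\beta=\gamma/(28r)$,*
$$
\text{(c)}\ \ \sum_j|u_{j+1}(t)-u_j(t)|\le\mathrm{TV}(u_0)+Ch^\beta .
$$

*Proof.* We use grid units, so that $T\approx h^{-1}\approx\ell^{2r}$. Put $S=\Sigma/h$. The *distance* of an index $j$ at time $\tau$ means $\operatorname{dist}(j-\mu\tau,S)$. Weights are evaluated at $j-\mu\tau$.

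**(a)** Let $\bar U$ agree with $U$ at distance at least $1$ from $S$, and have derivatives bounded uniformly in $h$. In this step put $\bar g_j=\bar U(j-\mu\tau)$, $e=u-\bar g$ and $\bar\rho=\bar g'+\mathcal L\bar g$. Let $\Lambda=h^{-1/(r+1)}$ and
$$
\psi(x)=(1+h^2x^2)^{1/2}\Bigl(1+h^{-2r}\sum_{s\in S}\operatorname{sech}\frac{x-s}\Lambda\Bigr)^{-1}.
$$
This weight satisfies the hypothesis of Lemma A.4. It is $\mathcal O(h^{2r})$ at bounded distance from $S$, and $\mathcal O(1)$ where $U$ is not constant. On $\mathcal F$ it is at least $c(1+h|x|)$. Consequently
$$
\|\psi e(0)\|+\|\psi\bar\rho\|\lesssim h^{2r},\qquad\|\psi Y\bar g\|\lesssim h^{2r-3/2}.
$$
The first bound also holds with $\delta^me(0)$ and $\delta^m\bar\rho$ in place of $e(0)$ and $\bar\rho$. For fixed $h$ the weighted norms of $e$ are finite, because the scheme is local and Lipschitz.

Apply Lemma A.4 with $f=\psi\,\delta^me$. The nonlinear term is $-\langle\delta(\delta^*)^m(\psi f),N\rangle$. By the discrete Leibniz rule, both $\psi^{-1}\delta(\delta^*)^m(\psi f)$ and $\psi Ye$ differ from $\delta(\delta^*)^mf$ by at most
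$$
Q:=C\sum_{k=1}^r\Lambda^{-k}\|\delta^{r-k}f\|
$$
in norm. By (2.4), the nonlinear term is therefore at most
$$
-\|\psi N\|^2/\kappa+\|\psi N\|\,(2Q+\|\psi Y\bar g\|).
$$
By (2.1), for any $\epsilon>0$,
$$
\Lambda^{-2k}\|\delta^{r-k}f\|^2\le\epsilon\|\delta^{r+1}f\|^2+C_\epsilon\Lambda^{-2k(r+1)/(k+1)}\|f\|^2 .
$$
The last power of $\Lambda$ is at most $h$. Hence
$$
(\|f\|^2)'+c\|\psi N\|^2\lesssim h\|f\|^2+h^{4r-3},
$$
and so $\int_0^T\|\psi N\|^2d\tau\lesssim h^{4r-4}$.

Apply Lemma A.4 again, now with $f=\psi e$. The nonlinear term is $\mathcal O(\|f\|\,\|\psi N\|)$, so
$$
(\|f\|^2)'\lesssim h\|f\|^2+h^{-1}\|\psi N\|^2+h^{4r-1}.
$$
Thus $\|\psi e(T)\|\lesssim h^{2r-5/2}$, which proves (a). By the Cauchy–Schwarz inequality, it also gives
$$
\sum_{j\in\mathcal F}|\mathcal E_j|\lesssim h^{2r-3}. \tag{4.8}
$$

**(b)** Now let $e=u-g$, with $g$ as in Section 4.1, and take
$$
\psi(x)=\Bigl(\ell^{-2}+\sum_{s\in S}\bigl(1+(x-s)^2/\ell^2\bigr)^{-1}\Bigr)^{-1/2}\approx\min\{\ell,\;1+\operatorname{dist}(x,S)/\ell\}.
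$$
This weight satisfies the hypothesis of Lemma A.4 with $\Lambda=\ell$. In addition, $|\psi'|\lesssim\ell^{-1}$.

At distance greater than $\ell+1$ we have $|\delta g|\lesssim h$ and $|e(0)|\lesssim h\ell$. Both quantities vanish outside $\mathcal O(h^{-1})$ cells. Since $\ell^2h^{1/2}\lesssim\ell^{-1}$, this and (4.2) give
$$
\|\psi e(0)\|\lesssim\ell^{1/2},\qquad\|\psi^2\delta g\|\lesssim\ell^{-1/2},\qquad\|\psi\rho\|\lesssim\ell^{-2r-1/2}.
$$
Put $f=\psi e$. Because $(\delta u)_jN_j\ge0$,
$$
-\langle\delta(\psi^2e),N\rangle\lesssim\|N\|\,(\ell^{-1/2}+\ell^{-1}\|f\|).
$$
Lemma A.4 and (4.4) now show that $F=\sup_{\tau\le T}\|f\|$ satisfies $F^2\lesssim\ell+\ell^{1/2}F+\ell^{-2}F^2$. Therefore
$$
\|\psi e(T)\|\lesssim\ell^{1/2}. \tag{4.9}
$$

On the indices at distance at most $\ell^2$, the $\ell^2$ norm of $1/\psi$ is $\mathcal O(\ell^{1/2})$. Hence $\sum|e_j|\lesssim\ell$ over these indices. Also $\sum_j|g_j-U(j-\mu T)|\lesssim\ell$. For small $h$, all remaining indices belong to $\mathcal F$. Together with (4.8), this proves (b).

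**(c)** Let $K=\eta^{-3/7}$, with $\eta\approx\ell^{-\gamma}$ from Theorem 4.3. We split the grid into three zones according to the distance.

*Distance at least $\ell^2$.* By (4.8), the variation there is at most $\int_{\mathbb R\setminus\Sigma}|u_0'|+Ch^{2r-3}$.

*Distance between $K\ell$ and $\ell^2$.* Let $I$ be an interval on which the distance lies between $A$ and $2A$, where $K\ell\le A\le\ell^2$. We use the interpolation inequality on an interval,
$$
\|\delta e\|_{\ell^2(I)}\lesssim s^{-1}\|e\|_{\ell^2(I)}+s^{m-1}\|\delta^me\|,\qquad1\le s\le A .
$$
By (4.9), $\|e\|_{\ell^2(I)}\lesssim\ell^{3/2}/A$. By (4.2) and (4.3), $\|\delta^me\|\lesssim\ell^{1/2-m}$. The choice $s=\ell(\ell/A)^{1/m}$ gives
$$
\sum_I|\delta e|\lesssim A^{1/2}\ell^{-1/2}(\ell/A)^{1-1/m}\le(\ell/A)^{1/6},
$$
because $m\ge3$. Summing over dyadic $A$, the variation of $u$ in this zone is $\mathcal O(K^{-1/6}+h\ell^2)$.

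*Distance at most $K\ell$ from a point of $S$.* Divide this zone into $\mathcal O(K\eta^{-1/2})$ intervals of at most $n=\lceil\eta^{1/2}\ell\rceil$ cells. On each interval, the variation is at most the modulus of the total increment plus $n\sum|\delta^2u|$.

By Theorem 4.3(b), the moduli of the increments sum to at most the jump of $u_0$ at that point plus $Ch\ell^2+CK\eta^{1/2}$. By (4.3), the remaining terms sum to at most
$$
Cn(K\ell)^{1/2}\ell^{-3/2}\lesssim K\eta^{1/2}.
$$

Finally, $K^{-1/6}=K\eta^{1/2}=\eta^{1/14}\approx h^\beta$. Adding the three zones proves (c). ∎

By (b) and the lower semicontinuity of the variation, (c) implies that the total variation of the numerical solution converges to $\mathrm{TV}(u_0)$.

## 5. Conclusions

Local, scale-independent WENO weights can give convergence of arbitrarily high order for all smooth solutions and, at the same time, remove the Gibbs phenomenon at contact discontinuities. Avoiding the discontinuous substencils is not sufficient for this, as Theorem 2.1 shows. It is not necessary either. The weights (2.3) do not discard such substencils, and overshoots can appear at first. They decay because a sign-limited dissipation dominates the linear truncation error on the smeared front. The price is a reconstruction of order $2r-1$, instead of $2r+1$, on $2r+1$ cells.

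Several questions remain open. The exponents $\gamma$ and $\beta$ are small and have not been optimized, and we report no computations. We have not proved Theorem 4.4(c) for $r=3$, nor a bound on the full variation for arbitrary data of bounded variation. Time discretization is not analyzed. Above all, the argument uses that the width of a contact layer, measured in cells, tends to infinity. A shock layer has bounded width, so shocks require a further idea.

## Appendix A. Technical results

**Lemma A.1.** *Let $\Gamma(\tau)$ be the fundamental solution of $u'=\delta^*L_mu$, and put $\ell=(1+\tau)^{1/(2r)}$. For each $k\ge0$,*
$$
\sum_j\bigl(1+(j-\tau)^2/\ell^2\bigr)\,|\delta^k\Gamma_j(\tau)|\lesssim\ell^{-k}.
$$

*Proof.* The symbol of $-\delta^*L_m$ is $i\xi+\Theta(\xi)$. On $[-\pi,\pi]$ we have $\Theta=\mathcal O(\xi^{2r})$ and $\operatorname{Re}\Theta\gtrsim\xi^{2r}$. The $n$-th derivative of $(e^{i\xi}-1)^ke^{-\tau\Theta}$ is therefore bounded by $C\ell^{n-k}e^{-c(\ell\xi)^{2r}}$. Plancherel's identity gives
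$$
\|(j-\tau)^n\delta^k\Gamma\|\lesssim\ell^{n-k-1/2}.
$$
Use this for $n=0$ and $n=3$, and apply the Cauchy–Schwarz inequality. ∎

**Lemma A.2.** *In the setting of Section 3, let $\hat J(k)$ be the symbol of $J$. Let $M$ be a scalar Fourier multiplier on the grid whose symbol satisfies $|\nabla\hat M|\lesssim\hat J^{s-1}$ on $\mathbb R^{\mathcal D}$. For every smooth $a(x)$ and every real $\sigma$, uniformly in $h$,*
$$
\|ag\|_\sigma\lesssim\|g\|_\sigma,\qquad\|M(ag)-aMg\|_\sigma\lesssim\|g\|_{\sigma+s-1}.
$$

*Proof.* The symbol $\hat J\ge1$ is Lipschitz, uniformly in $h$. Hence $\hat J(k+n)/\hat J(k)$ and its reciprocal are $\mathcal O(1+|n|)$. It follows that
$$
|\hat M(k+n)-\hat M(k)|\lesssim(1+|n|)^{|s-1|+1}\hat J(k)^{s-1}.
$$
This proves both bounds for $a=e^{2\pi in\cdot x}$, with constants that grow polynomially in $n$. Now sum the Fourier series of $a$. ∎

**Lemma A.3.** *Let $\zeta$ be real and even, with $\hat\zeta\in C_c^\infty(-1,1)$ and $\int\zeta=1$. For $\lambda\ge1$ put $\zeta_\lambda=\lambda^{-1}\zeta(\cdot/\lambda)$ and*
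$$
(Pu)(x)=\sum_ju_j\zeta_\lambda(x-j),\qquad(P^*p)_j=\int p(x)\zeta_\lambda(x-j)\,dx .
$$
*Let $u$ be bounded with $\delta u\in\ell^2$, and let $p\in C_c^r(\mathbb R)$. Then:*

*(i) $\|Pu\|_\infty\lesssim\|u\|_\infty$ and $|Pu(j)-u_j|\lesssim\lambda\|\delta u\|_\infty$. For $k\ge1$, $\|(Pu)^{(k)}\|_{L^2}\lesssim\|\delta^ku\|$.*

*(ii) $\|(Pu)'|_{\mathbb Z}-\delta u\|\lesssim\lambda\|\delta^2u\|$ and $\|\delta P^*p-p'|_{\mathbb Z}\|\lesssim\lambda\|p''\|_{L^2}$.*

*(iii) $\bigl|\int p\,(\mu(Pu)'-P\mathcal Lu)\,dx\bigr|\lesssim\lambda^{-2}\|p^{(r)}\|_{L^2}\|\delta^ru\|$.*

*(iv) If $u_j=U(j)$, then $\|Pu-U\|_{L^1}\lesssim\lambda\,\mathrm{TV}(U)$.*

*Proof.* Poisson summation gives $P1=1$, and the first two bounds in (i) follow. The function $(Pu)'$ is obtained from $\delta u$ by the Fourier multiplier
$$
i\xi\,\hat\zeta(\lambda\xi)/(e^{i\xi}-1).
$$
This multiplier is bounded, is supported in $|\xi|\le1/\lambda$, and equals $1+\mathcal O(\lambda|\xi|)$. This proves the rest of (i) and the first bound in (ii). On the same support, the symbol of $\mu\partial_x-\mathcal L$ is $\mathcal O(\lambda^{-2}\xi^{2r})$, which proves (iii).

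Next, $(\delta P^*p)_j=\int p'(j+x)\,k(x)\,dx$, where $k=\zeta_\lambda*\mathbf 1_{[0,1]}$ has integral one. Integration by parts gives
$$
(\delta P^*p)_j-p'(j)=\int p''(j+x)K(x)\,dx,\qquad|K(x)|\lesssim(1+|x|/\lambda)^{-2}.
$$
Schur's test completes the proof of (ii). Finally,
$$
\|Pu-U\|_{L^1}\le\int|\zeta_\lambda(y)|\sum_j|U(j+y)-U(j)|\,dy,
$$
and the sum is at most $(1+|y|)\,\mathrm{TV}(U)$. This proves (iv). ∎

**Lemma A.4.** *Let $\Lambda\ge1$, and let $\psi>0$ be smooth with $|\psi^{(k)}|\lesssim\Lambda^{-k}\psi$ for each $k$. If $e'=-\mathcal Le+R$ and $f_j=\psi(j-\mu\tau)e_j$, then*
$$
\tfrac12(\|f\|^2)'\le-\tfrac12b_r\|\delta^{r+1}f\|^2+C\Lambda^{-2r-2}\|f\|^2+\langle\psi f,R\rangle .
$$

*Proof.* Put $\phi=1/\psi$ and $a_n=\phi^{(n)}/\phi$. Then $|a_n^{(k)}|\lesssim\Lambda^{-n-k}$. Write $(\mathcal Lf)_j=\sum_kl_kf_{j+k}$, and let $\mathcal L_n$ be the operator with coefficients $k^nl_k/n!$. Taylor expansion of $\phi$ gives
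$$
f'=-\mathcal Lf-a_1(\mathcal L_1-\mu)f-\sum_{n=2}^{2r+1}a_n\mathcal L_nf+\psi R+\varrho,\qquad\|\varrho\|\lesssim\Lambda^{-2r-2}\|f\| .
$$
The symbol of $\mathcal L$ is $i\mu\xi+\mathcal O(\xi^{2r+2})$. Hence the operator multiplied by $a_n$ is a finite convolution composed with $\delta^{2r+2-n}$.

Take the product with $f$. The first term gives $-b_r\|\delta^{r+1}f\|^2$. In the terms with $n\le r$, move $r+1-n$ differences onto $a_nf$. Each term with $1\le n\le2r+1$ is then bounded by
$$
C\bigl(\|\delta^{r+1}f\|+\Lambda^{-r-1}\|f\|\bigr)\sum_{k=0}^r\Lambda^{k-r-1}\|\delta^kf\|.
$$
By (2.1), the last sum is at most $\epsilon\|\delta^{r+1}f\|+C_\epsilon\Lambda^{-r-1}\|f\|$. Young's inequality, with $\epsilon$ small, concludes the proof. ∎
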